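\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\numberwithin{equation}{section}
\def\Rd{\mathbb R^d}
\def\mean#1{\{\!\!\{\,#1\,\}\!\!\}}
\def\av#1{\langle #1\rangle}
\def\cP{\mathcal P}
\def\eps{\varepsilon}
\def\wh{\widehat}
\def\diam{\operatorname{diam}}

\begin{document}

\title[Exact Payne--Weinberger type constants]{Exact Payne--Weinberger type constants for functions with zero mean on the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Poincar\'e inequality for functions with zero mean on the whole boundary of a convex domain $\Omega\subset\Rd$. For all sufficiently large $d$ we find the least number $c_d$ such that the inequality holds with the constant $c_d\diam\Omega$ in every convex domain. This number is given by a one-dimensional eigenvalue problem. It is approached by flat wedges and is not attained. In every dimension $d\ge2$ we show that $1/\pi<c_d<0.48$. We also find the exact constants in the Poincar\'e and trace inequalities for the isosceles right triangle with zero mean on the whole boundary, a case left open by Nazarov and Repin.
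\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\Rd$, $d\ge2$, be a bounded Lipschitz domain, and let $\mean{w}_E$ be the average of $w$ over a set $E$. If $\Omega$ is convex, the theorem of L.~E.~Payne and H.~F.~Weinberger \cite{PW} (see also \cite{Be}) states that
\begin{equation}\label{PW}
\|w-\mean{w}_\Omega\|_{2,\Omega}\le\frac{\diam\Omega}{\pi}\,\|\nabla w\|_{2,\Omega},\qquad w\in H^1(\Omega).
\end{equation}
The factor $1/\pi$ is optimal in every dimension. The inequality remains true if the norms and the average are taken with a log-concave weight \cite{FNT}.

A.~I.~Nazarov and S.~I.~Repin \cite{NR} replaced the average over $\Omega$ by the average over a part $\Gamma$ of the boundary. They studied the least constants in
\begin{align}
\|w-\mean{w}_\Gamma\|_{2,\Omega}&\le C_1(\Omega,\Gamma)\|\nabla w\|_{2,\Omega},\label{C1}\\
\|w-\mean{w}_\Gamma\|_{2,\Gamma}&\le C_2(\Omega,\Gamma)\|\nabla w\|_{2,\Omega}.\label{C2}
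\end{align}
We are concerned with $\Gamma=\partial\Omega$. Then $C_1^{-2}$ is the least eigenvalue of the problem
\begin{equation}\label{E1}
-\Delta u=\lambda u\ \ \mbox{in }\Omega;\qquad \partial_{\bf n}u={\rm const}\ \ \mbox{on }\partial\Omega;\qquad \mean{u}_{\partial\Omega}=0,
\end{equation}
and $C_2^{-2}$ is the least positive eigenvalue of the Steklov problem
\begin{equation}\label{E2}
\Delta u=0\ \ \mbox{in }\Omega;\qquad \partial_{\bf n}u=\lambda u\ \ \mbox{on }\partial\Omega.
\end{equation}

It was proved in \cite{NR} that for rectangles and rectangular parallelepipeds $C_1(\Omega,\partial\Omega)$ equals the longest edge divided by $\pi$. So the Payne--Weinberger bound holds in this class. For the isosceles right triangle the constants were found there for three choices of $\Gamma$, and the case $\Gamma=\partial\Omega$ was posed as an open problem. Y.~Huang, Q.~Li, Q.~Li and R.~Yao \cite{HLLY} found $C_1(\Omega,\partial\Omega)$ for balls, boxes of any dimension and equilateral triangles. Computable bounds for simplices, with $\Gamma$ a face, are given in \cite{MR}.

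For linear $w$, comparing the two averages amounts to estimating the distance between the centroids of $\Omega$ and $\partial\Omega$. For convex domains this was done sharply in \cite{NRY} for $d=2$ and in \cite{MRTY} for all $d$. The extremal bodies there are flattened in one direction, as they are in our problem.

The aim of this paper is to pass from particular domains to all convex ones, that is, to find
$$
c_d=\sup\Big\{\frac{C_1(\Omega,\partial\Omega)}{\diam\Omega}\ :\ \Omega\subset\Rd\ \mbox{is a bounded convex domain}\Big\}.
$$
We prove that there is $d_0$ such that for every $d\ge d_0$
\begin{equation}\label{answer}
c_d^{-2}=\inf_{q<1}\ \inf\bigg\{\frac{\int_0^1x(1-qx)^{d-2}\,v'^2\,dx}{\int_0^1x(1-qx)^{d-2}\,v^2\,dx}\ :\ \int_0^1(1-qx)^{d-2}\,v\,dx=0\bigg\},
\end{equation}
and that no domain is extremal. As $d\to\infty$, the numbers $c_d$ converge to the constant obtained by replacing $(1-qx)^{d-2}$ with $e^{-kx}$, $k\in\mathbb R$. Numerically this limit is about $0.34$, while $1/\pi\approx0.318$.

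The number $d_0$ comes from a compactness argument and is not explicit. We expect (\ref{answer}) to hold for all $d\ge2$, but we have not proved this. What we prove in every dimension is the lower bound for $c_d$ contained in (\ref{answer}) and the estimate
$$
1/\pi<c_d<0.48 .
$$
In particular, the bound valid for parallelepipeds fails for general convex domains in each dimension $d\ge2$.

The slicing method of \cite{PW} does not apply directly, because a cut creates new boundary. We use Cauchy's formula to write the surface measure as an average of measures attached to directions $\theta$. Each of them is compatible with cuts parallel to $\theta$. This reduces the problem to weighted plane slices, and in high dimensions most slices are thin. The exact constant then depends on the sign of a term of second order in the thickness.

The one-dimensional problem is studied in Section 2, and convex domains in Section 3. In Section 4 we solve the open problem of \cite{NR} for the triangle. Section 5 gives an application.

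Below, $c$ and $C$ denote positive constants which may change from line to line. They never depend on $d$ or on the domain.

\section{Exact constants for weighted intervals}

We need the localization lemma of L.~Lov\'asz and M.~Simonovits \cite{LS} in a form due to M.~Fradelizi and O.~Gu\'edon.

\begin{Proposition}\label{loc}
Let $Q$ be a compact convex set, let $G\in C(Q)$, and let $\tau$ be a probability measure on $Q$ with $\int G\,d\tau=0$. Assume that either

{\rm (a)} $\tau$ is log-concave, or

{\rm (b)} $\tau$ is the normalized Lebesgue measure on $Q\subset\mathbb R^{d-1}$, $d\ge3$.

\noindent Then $\tau=\int\tau_\alpha\,d\alpha$, where $d\alpha$ and $\tau_\alpha$ are probability measures and $\int G\,d\tau_\alpha=0$. Each $\tau_\alpha$ is a point mass or is carried by a segment, on which its density is $e^\ell$ in case {\rm (a)} and $\ell^{d-2}$ in case {\rm (b)}, with $\ell$ affine.
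\end{Proposition}

\begin{proof}
The measure $\tau$ is $s$-concave with $s=0$ or $s=\frac1{d-1}\le\frac12$. The $s$-concave probability measures $\nu$ on $Q$ with $\int G\,d\nu\ge0$ form a weakly compact set. By \cite[Theorem 1]{FG}, the extreme points of its convex hull are point masses or measures on segments with the stated densities. By Milman's theorem the same holds for the closed convex hull, so Choquet's theorem gives the decomposition. Since $\int G\,d\tau=0$, almost all the integrals $\int G\,d\tau_\alpha$ vanish.
\end{proof}

We also note that for a log-concave probability measure $\tau$ and a concave function $h\ge0$
\begin{equation}\label{mom}
\int h^j\,d\tau\le C(j)\Big(\int h\,d\tau\Big)^j,\qquad j=1,2,\dots
\end{equation}
Indeed, the function $s\mapsto\tau\{h\ge s\}$ is log-concave, equals $1$ at $s=0$, and is at most $\frac12$ at $s=2\int h\,d\tau$. Hence it decays exponentially on this scale.

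\subsection{The one-dimensional problem}
By a \emph{pair} $(h,p)$ we mean a positive concave function $h$ and a positive log-concave probability density $p$ on $(0,1)$. We put
$$
[v]=\int_0^1vp\,dx,\quad \bar h=[h],\quad \rho=\frac{hp}{\bar h},\quad \av v=\int_0^1v\rho\,dx,\quad \|v\|^2=\av{v^2},
$$
$$
\lambda(h,p)=\inf\big\{\|v'\|^2:\ v\in C^1[0,1],\ [v]=0,\ \|v\|=1\big\}.
$$
This number is unchanged by multiplying $h$ by a constant and by the reflection $x\mapsto1-x$. Let $\cP_d$ be the set of densities $\ell^{d-2}$ and $\cP_\infty$ the set of densities $e^\ell$, with $\ell$ affine. We define
$$
\Lambda_d=\inf\{\lambda(h,p):\ h\mbox{ concave},\ p\in\cP_d\},\qquad \Lambda=\Lambda_\infty .
$$

Let $P$ and $R$ be the distribution functions of $p$ and $\rho$, and let $\omega(x)=\min\{x,1-x\}$. Then
\begin{equation}\label{b1}
\omega\sup h\le h,\qquad P(1-P)\le\omega p,\qquad R(1-R)\le\omega\rho .
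\end{equation}
The first inequality follows from concavity. Since $\ln(1-P)$ is concave, we have $p/(1-P)\ge-x^{-1}\ln(1-P)\ge P/x$. Together with its reflection this gives the second inequality, and the third is proved in the same way. Next,
$$
\bar h\,(P-R)(x)=\iint_{s<x<t}\big(h(t)-h(s)\big)p(s)p(t)\,ds\,dt .
$$
With (\ref{b1}) this yields
\begin{equation}\label{b2}
\bar h\,|P-R|\le P(1-P)\sup h,\qquad |P-R|\le\rho .
\end{equation}

Define an operator $T$ in $L^2(\rho\,dx)$ by
$$
\rho(x)\,TF(x)=\av F P(x)-\int_0^xF\rho\,ds .
$$
For $v$ absolutely continuous on $[0,1]$, integration by parts gives
\begin{equation}\label{dual}
\av{F\,(v-[v])}=\av{v'\,TF}.
\end{equation}
Thus $T^*v'=v-[v]$ and $\lambda(h,p)=\|T\|^{-2}$. By the Cauchy inequality, (\ref{b1}) and (\ref{b2}),
\begin{equation}\label{N}
\rho\,(TF)^2\le N\|F\|^2,\qquad N:=\frac{R(1-R)+(P-R)^2}{\rho}\le\frac32 .
\end{equation}
The squared Hilbert--Schmidt norm of $T$ equals $\int_0^1N\,dx$. In particular, $T$ is compact and $\lambda(h,p)\ge\frac23$.

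By density, all $v$ with $\|v'\|<\infty$ may be admitted in the definition of $\lambda(h,p)$. (The mean $[v]$ makes sense for them, because $P(1-P)\le\rho$.) In this class the infimum is attained. The \emph{extremal functions} are characterized by
\begin{equation}\label{EL}
[v]=0,\qquad \|v\|=1,\qquad v'=\lambda(h,p)\,Tv .
\end{equation}
To compare different pairs, we identify $F$ with $\sqrt\rho\,F\in L^2(0,1)$.

\begin{Lemma}\label{comp}
{\bf 1.} Let pairs $(h_j,p_j)$ converge to a pair $(h,p)$ pointwise and boundedly. Then $T_j\to T$ in norm. If $\|F_j\|=1$ and $\|T_jF_j\|\to\|T\|$, then a subsequence of $F_j$ converges to an extremal function of $(h,p)$.

{\bf 2.} Let $p_j\in\cP_{d_j}$, where $d_j\to\infty$ or $d_j=\infty$. Then along a subsequence either $p_j$ converges uniformly to an element of $\cP_\infty$, or $\inf_h\lambda(h,p_j)\to\infty$.
\end{Lemma}

\begin{proof}
1. The kernels of $T_j$ converge almost everywhere. Their $L^2$ norms converge by (\ref{N}) and dominated convergence. Hence the kernels converge in $L^2$. If $F$ is a weak limit of $F_j$, compactness of $T$ gives $\|TF\|=\|T\|$. So $\|F\|=1$, the convergence is strong, and $F=\lambda(h,p)T^*TF$, which is (\ref{EL}).

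2. Up to reflection, $p_j$ is proportional to $(1-\frac{k_jx}{d_j-2})^{d_j-2}$ or to $e^{-k_jx}$, with $k_j\ge0$. If $k_j$ is bounded, we have the first alternative. Let $k_j\to\infty$. Since $p_j'\le-k_jp_j$, we have $1-P_j\le p_j/k_j$. By the first inequality in (\ref{b1}), both $1-P_j$ and $1-R_j$ are then at most $\rho_j/(k_j\omega)$. Thus $N_j\le\min\{\frac32,\frac2{k_j\omega}\}$, and $\|T_j\|\to0$ uniformly in $h$.
\end{proof}

Apply Proposition \ref{loc}(a) to $\tau=p\,dx$ and $G=v$. On each piece $\int h(v'^2-\Lambda v^2)\,d\tau_\alpha\ge0$, since on an interval of length $L\le1$ the constant $\Lambda$ is replaced by $\Lambda/L^2$. Therefore
\begin{equation}\label{all}
\lambda(h,p)\ge\Lambda\qquad\mbox{for every pair }(h,p).
\end{equation}
For the pair $(x,1)$, the function $\cos\pi x$ has Rayleigh quotient $\pi^2$. It is not extremal, since (\ref{EL}) would require $(xv')'+\pi^2xv$ to be constant. Using also Lemma \ref{comp}, we obtain
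\begin{equation}\label{order}
\Lambda\le\Lambda_d\le\lambda(x,1)<\pi^2,\qquad \lim_{d\to\infty}\Lambda_d=\Lambda .
\end{equation}

\subsection{The extremal pairs}

\begin{Theorem}\label{one}
There is a pair with $p\in\cP_\infty$ and $\lambda(h,p)=\Lambda$. For every such pair, $h(x)=x$ up to reflection and a constant factor. Let $v$ be an extremal function of such a pair $(x,p)$, and put $\mu=-\Lambda\av v[x]$. Then
\begin{equation}\label{key}
\rho(1)\,v(1)^2>2,\qquad \|v'+\mu\|^2\le\Lambda .
\end{equation}
\end{Theorem}

\begin{proof}
Existence follows from Lemma \ref{comp}, since the positive concave functions with $\sup h=1$ form a compact set under pointwise convergence on $(0,1)$.

Let $(h,p)$ be a minimizing pair, $v$ an extremal function, and $V(x)=\int_0^xvp\,ds$. As in \cite[Theorem 3.2]{NR}, this primitive has no zero in $(0,1)$. Otherwise we could apply (\ref{all}) on two shorter intervals and get $\|v'\|^2>\Lambda$. We choose the sign of $v$ so that $V>0$.

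Every positive concave function can be written as
\begin{equation}\label{tent}
h=\int_{[0,1]}h_a\,d\nu(a),\qquad h_a(x)=\min\Big\{\frac xa,\frac{1-x}{1-a}\Big\},
\end{equation}
where $\nu\ge0$, $h_0=1-x$ and $h_1=x$. The integrals $\int h_ap\,(v'^2-\Lambda v^2)\,dx$ are nonnegative, so they vanish for $\nu$-almost all $a$. Fix such an $a$. By the weighted form of (\ref{PW}) and by (\ref{order}), $\int h_apv\,dx\ne0$.

Suppose that $\int h_apv\,dx<0$ and $a<1$. Put $\chi=\min\{1,\frac{1-x}{1-a}\}$. Then $h_a/\chi$ is concave, $\chi p$ is log-concave, and their product is still $h_ap$. The mean value $t$ of $v$ with the weight $\chi p$ is positive, because
$$
\int_0^1v\chi p\,dx=\frac1{1-a}\int_a^1V\,dx>0 .
$$
Hence $\int h_ap\,(v-t)^2dx>\int h_ap\,v^2dx$, which contradicts (\ref{all}) for the new pair. So $\int h_apv\,dx<0$ implies $a=1$. Reflecting the pair and passing to $-v(1-x)$, we see that $\int h_apv\,dx>0$ implies $a=0$. The values $a=0$ and $a=1$ cannot both occur, since then $[v'^2]=\Lambda[v^2]$, contrary to (\ref{PW}). Thus we may assume $h=x$.

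Now let $p$ be proportional to $e^{-kx}$, and put $b=-\av v=[x]^{-1}\int_0^1V\,dx>0$. The quantity $\|v-[v]\|^2$ is a quadratic form in $v'$ with the kernel
$$
R(\min\{s,t\})\big(1-R(\max\{s,t\})\big)+(P-R)(s)\,(P-R)(t).
$$
This kernel is positive, since $P\ge R$ for increasing $h$. Hence $v'$ has constant sign. As $b=-\int(P-R)v'\,dx>0$, we get $v'\le0$ and $v(1)<0$. By (\ref{EL}), $v'$ is bounded, $v'(1)=0$, and
\begin{equation}\label{ode}
v''+\Big(\frac1x-k\Big)v'+\Lambda v+\frac\mu x=0,\qquad \mu=\Lambda b[x].
\end{equation}

For $L\le1$, the inequality (\ref{all}) on $(0,L)$ gives
$$
\int_0^L\Big(L^2v'^2-\Lambda\Big(v-\frac{V(L)}{P(L)}\Big)^2\Big)\rho\,dx\ge0,
$$
with equality at $L=1$. The derivative at $L=1$ is therefore nonpositive:
$$
2-\rho(1)v(1)^2-2b\,p(1)v(1)\le0 .
$$
This proves the first inequality in (\ref{key}).

To prove the second, we vary $k$ while keeping $v$ fixed. The function $k\mapsto\int xe^{-kx}\big(v'^2-\Lambda(v-[v])^2\big)dx$ is nonnegative and vanishes at our value of $k$. There $\frac d{dk}[v]=-[xv]=b[x]$, so
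$$
\av{x(v'^2-\Lambda v^2)}=-2b\mu .
$$
On the other hand, (\ref{dual}) with $F=v$ and the test function $xv$ gives
$$
\av{x(v'^2-\Lambda v^2)}+\av{vv'}=-b\mu .
$$
Hence $\Lambda\av{vv'}=\Lambda b\mu=\mu^2\av{1/x}$. We multiply (\ref{ode}) by $2\rho v'$ and integrate. Since $\rho'=(\frac1x-k)\rho$ and $\|v'\|^2=\Lambda$, we obtain
$$
k\Lambda=\Big\langle\frac{v'^2+2\mu v'}x\Big\rangle+2\Lambda\av{vv'}
=\Big\langle\frac{(v'+\mu)^2+\mu^2}x\Big\rangle\ge\|v'+\mu\|^2 .
$$
This settles the case $k\le1$.

If $k>1$, then $[x]=\frac1k-\frac1{e^k-1}<0.42$. Direct calculation shows that $T1=\vartheta(x)/x$, where
$$
\vartheta(x)=\frac1k\Big(x-\frac{e^{kx}-1}{e^k-1}\Big).
$$
The function $\vartheta$ is concave, $\vartheta(0)=0$ and $\vartheta'(0)=[x]$. So $T1\le[x]$, and $b=-\av{v'\,T1}\le[x]\av{|v'|}$. It follows that $\mu\le\pi^2[x]^2\av{|v'|}\le2\av{|v'|}$. Thus $\|v'+\mu\|^2=\Lambda+\mu(\mu-2\av{|v'|})\le\Lambda$.
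\end{proof}

The next lemma measures the effect of rounding off the thick end of an almost extremal profile.

\begin{Lemma}\label{gain}
Let $p_j\in\cP_{d_j}$, $d_j\to\infty$, $\sup h_j=1$ and $\lambda(h_j,p_j)\to\Lambda$. Then, along a subsequence and up to reflection, $h_j\to x$ pointwise and $p_j\to p_*\in\cP_\infty$ uniformly, where $\lambda(x,p_*)=\Lambda$.

Moreover, there is $\gamma\in(0,1)$ with the following property. For each sufficiently small $\kappa>0$ and all large $j$,
\begin{equation}\label{gain1}
\lambda(h_j,p_j)\ge\lambda(\wh h,p_j)+(2+\gamma)\Lambda\int_0^1(\wh h-h_j)\,dx
\end{equation}
for every concave $\wh h\ge h_j$ which coincides with $h_j$ on $(0,1-\kappa)$.
\end{Lemma}

\begin{proof}
The first statement follows from Lemma \ref{comp} and Theorem \ref{one}. Let $v_j$ be extremal for $(h_j,p_j)$. By Lemma \ref{comp} and (\ref{N}), we may assume that $v_j$ converges locally uniformly on $(0,1)$ to an extremal function $v_*$ of $(x,p_*)$. By (\ref{EL}),
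$$
\rho_j|v_j'|\le C\big(\sqrt{1-R_j}+1-P_j\big).
$$
On $(1-\kappa,1)$ we have $1-P_j\le C(1-x)$. Concavity of $h_j$ gives there $1-R_j\le C(1-x)\rho_j$ and, for large $j$, $1-x\le C\kappa\rho_j$. Hence $|v_j'|\le C\sqrt\kappa$ on this interval. By (\ref{key}), for a suitable $\gamma$, small $\kappa$ and large $j$ we have on the same interval
$$
\frac{p_j}{\bar h_j}\,(\Lambda v_j^2-v_j'^2)\ge\Lambda\rho_*(1)v_*(1)^2-C\kappa-o(1)\ge(2+\gamma)\Lambda .
$$
Put $\wh\lambda=\lambda(\wh h,p_j)\ge\Lambda$. Then (\ref{gain1}) follows from
\begin{align*}
0&\le\int_0^1\wh h\,\frac{p_j}{\bar h_j}\,(v_j'^2-\wh\lambda v_j^2)\,dx\\
&=\lambda(h_j,p_j)-\wh\lambda-\int_0^1(\wh h-h_j)\frac{p_j}{\bar h_j}\,(\wh\lambda v_j^2-v_j'^2)\,dx .\qedhere
\end{align*}
\end{proof}

\begin{Corollary}\label{wedge}
For all sufficiently large $d$, the number $\Lambda_d$ equals $\Lambda_d':=\inf_{p\in\cP_d}\lambda(x,p)$, which is the right-hand side of (\ref{answer}).
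\end{Corollary}

\begin{proof}
Otherwise, by (\ref{tent}), for arbitrarily large $d$ there are pairs $(h_a,p)$ with $p\in\cP_d$ and $\lambda(h_a,p)<\Lambda_d'$. By Theorem \ref{one} and Lemma \ref{comp}, $\Lambda'_d\to\Lambda$. So Lemma \ref{gain} applies, and we may assume that $a\to1$. Then (\ref{gain1}) with $\wh h=x/a$ gives $\lambda(h_a,p)\ge\Lambda_d'$, a contradiction.
\end{proof}

\section{Exact constants for convex domains}

\begin{Theorem}\label{main}
{\bf 1.} For every $d\ge2$ we have $c_d\ge\Lambda_d^{-1/2}>1/\pi$.

{\bf 2.} There are absolute constants $d_0$ and $c>0$ such that every bounded convex domain $\Omega\subset\Rd$, $d\ge d_0$, satisfies
\begin{equation}\label{mainineq}
C_1(\Omega,\partial\Omega)\le\frac{\diam\Omega}{\sqrt{\Lambda_d}}-\frac{c\,d}{\diam\Omega}\Big(\frac{|\Omega|}{|\partial\Omega|}\Big)^2 .
\end{equation}
Thus for $d\ge d_0$ we have $c_d=\Lambda_d^{-1/2}$, and the supremum is not attained.
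\end{Theorem}

Together with Corollary \ref{wedge}, this gives (\ref{answer}) after increasing $d_0$ if necessary.

\begin{proof}[Proof of part 1]
For a pair $(h,p)$ with $p=\ell^{d-2}$, consider the convex domains
$$
\{0<x_1<1,\quad 0<x_2<\eps^2h(x_1),\quad |x'|<\eps\,\ell(x_1)\},\qquad x'\in\mathbb R^{d-2}.
$$
(For $d=2$ the last condition is omitted.) Their diameters tend to $1$ as $\eps\to0$. Under the normalized volume, $x_1$ has the density $\rho$. The two faces $x_2=0$ and $x_2=\eps^2h(x_1)$ have area of order $\eps^{d-2}$, and the rest of the boundary has area $O(\eps^{d-1})$. So the distribution of $x_1$ under the normalized surface measure tends to $p\,dx$. Testing (\ref{C1}) with functions of $x_1$, we get $c_d\ge\lambda(h,p)^{-1/2}$. It remains to use (\ref{order}).
\end{proof}

The proof of part 2 occupies the next three subsections.

\subsection{Plane slices}
A \emph{slice} is a plane convex set
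$$
K=\{A+xe+y\theta:\ 0<x<1,\ g(x)<y<f(x)\},\qquad \diam K\le1,
$$
together with a density $p\in\cP_d$. Here $|\theta|=1$, $g\le0\le f$ and $h:=f-g>0$. Thus $(h,p)$ is a pair, $|e|\le1$ and $h\le1$.

We write $y=\frac12(f+g)+th$ with $|t|<\frac12$. The notation $\av{\cdot}$ and $\|\cdot\|$ is extended to functions on $K$ by means of the measure $\rho\,dx\,dt=\bar h^{-1}p\,dx\,dy$, which is log-concave on $K$. For $u\in C^1(\overline K)$ put
$$
\sigma(u)=\tfrac12\big[u|_{y=f}+u|_{y=g}\big],\qquad v(x)=\int_{-1/2}^{1/2}u\,dt .
$$
Integration by parts in $t$ and differentiation in $x$ give
$$
\sigma(u)=[v]+\bar h\av{t\,\partial_\theta u},\qquad v'=\int_{-1/2}^{1/2}(e+\eta\theta)\cdot\nabla u\,dt,
$$
where $\eta=\frac12(f'+g')+th'$. The functions $f$ and $-g$ are concave and nonnegative, so $|\eta|\le h/\omega$. By (\ref{dual}), for $F=F(x)$,
\begin{equation}\label{flux}
\av{F\,(u-\sigma(u))}=\av{X_F\cdot\nabla u},\qquad X_F=(TF)\,e+\big(\eta\,TF-\av F\,\bar h\,t\big)\theta .
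\end{equation}
For $F=1$ we have $T1=(P-R)/\rho$. Hence (\ref{b1}) and (\ref{b2}) imply
\begin{equation}\label{X1}
|T1|\le1,\qquad |\eta\,T1|\le\min\Big\{1,\frac{\bar h}{P(1-P)}\Big\},\qquad |X_1|\le\frac52 .
\end{equation}

\begin{Lemma}\label{slice}
There are $d_1\ge3$ and $\eps_1>0$ such that for $d\ge d_1$, every slice with $\bar h\le\eps_1$ and every $u\in C^1(\overline K)$ with $\sigma(u)=0$,
\begin{equation}\label{sl}
\|\nabla u\|^2\ge(\Lambda_d+\eps_1\bar h^2)\,\|u\|^2 .
\end{equation}
\end{Lemma}

\begin{proof}
Assume the contrary. Then there is a sequence of slices and functions such that
\begin{equation}\label{contra}
d\to\infty,\quad \bar h\to0,\quad \sigma(u)=0,\quad \|u\|=1,\quad \|\nabla u\|^2\le\Lambda_d+o(\bar h^2).
\end{equation}
We omit the index and pass to subsequences freely.

\emph{Step 1: the weights converge.} Suppose that $\lambda(h,p)\to\infty$, so that $\|T1\|\to0$. Under $p\,dx$ the function $P$ is uniformly distributed on $(0,1)$. Hence (\ref{X1}) gives $[\sup_t|\eta\,T1|^4]\to0$. By the Cauchy inequality and (\ref{mom}), $\|\eta\,T1\|\to0$. So $\|X_1\|\to0$, and $\av u\to0$ by (\ref{flux}). The weighted form of (\ref{PW}) then gives $\|\nabla u\|^2\ge\pi^2-o(1)$, contrary to (\ref{order}).

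By Lemma \ref{comp}, $p$ therefore converges uniformly to an element of $\cP_\infty$. In particular, $\eps:=\sup h$ is comparable to $\bar h$.

\emph{Step 2: the profiles converge.} The Poincar\'e inequality on the chords $x={\rm const}$ gives
\begin{equation}\label{vnorm}
\|v\|^2=1-\|u-v\|^2\ge1-\eps^2\|\partial_\theta u\|^2 .
\end{equation}
Put $F=v/\|v\|$ and $w=TF$, and write $X=X_F=we+Y\theta$. Then
\begin{equation}\label{Y}
\frac{\sqrt\rho\,Y}{\eps}=\frac{\bar h\sqrt\rho}{\eps p}\cdot\frac{\eta\omega}{h}\cdot\frac{\rho w}{\omega}-\av F\,\frac{\bar h}\eps\,\sqrt\rho\;t .
\end{equation}
The first two factors on the right are bounded. The function $\rho w$ vanishes at $0$ and $1$, and its derivative $\av Fp-F\rho$ is bounded in $L^2(0,1)$. By Hardy's inequality, $\|Y\|=O(\eps)$. Now (\ref{flux}) gives
\begin{equation}\label{CS}
1-o(1)=\|v\|=\av{X\cdot\nabla u}\le\big(|e|\,\|w\|+O(\eps)\big)\|\nabla u\| .
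\end{equation}
Here $|e|\le1$, $\|w\|^{-2}\ge\lambda(h,p)\ge\Lambda$ and $\|\nabla u\|^2\le\Lambda+o(1)$. It follows that
\begin{equation}\label{tight}
|e|\to1,\qquad \|w\|^{-2}\to\Lambda,\qquad \lambda(h,p)\to\Lambda,\qquad \|\nabla u-\Lambda X\|\to0 .
\end{equation}
We apply Lemma \ref{gain}, interchanging the ends of the slice if necessary, and get $h/\eps\to x$ and $p\to p_*$. By Lemma \ref{comp}, $F$ converges to an extremal function $v_*$ of $(x,p_*)$, and $w\to v_*'/\Lambda$. Moreover, $(\rho w)'$ converges in $L^2(0,1)$. By Hardy's inequality, so does $\rho w/\omega$.

\emph{Step 3: the loss due to thickness.} The limit of $f/\eps$ is concave and nonnegative, the limit of $g/\eps$ is convex and nonpositive, and their difference is $x$. So these limits are $(\xi\pm\frac12)x$ for some $\xi$, and $\eta/\eps\to\xi+t$ almost everywhere. We can now pass to the limit in (\ref{Y}).

Replace $e$ by $e+\eps\xi\theta$, and accordingly $y$ by $y-\eps\xi x$ and $Y$ by $Y-\eps\xi w$. The set $K$ and the field $X$ do not change. In the new coordinates $f/\eps\to x/2$, $g/\eps\to-x/2$, and
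$$
\frac{\sqrt\rho\,Y}\eps\ \to\ \frac{\sqrt{\rho_*}}{\Lambda}\,(v_*'+\mu)\,t\qquad\mbox{in }L^2(dx\,dt),
$$
with $\mu$ as in Theorem \ref{one}. The limit is odd in $t$. Using (\ref{key}), we obtain
\begin{equation}\label{Y2}
\av{wY}=o(\eps),\qquad \|Y\|^2\le\frac{\eps^2}{12\Lambda}+o(\eps^2).
\end{equation}
Define $\zeta$, $\beta$, $\delta$ and the polynomial $q$ by
$$
|e|^2=1-2\zeta,\quad \beta=e\cdot\theta,\quad \delta=|\zeta|+|\beta|\eps+\eps^2,\quad q(y)=\tfrac12y^2+\beta y-\zeta .
$$
Then $\delta\to0$. On the interval $I=(-\frac\eps2,\frac\eps2)$ we have $|q|\le\delta$ and $2\mean q_I=\frac{\eps^2}{12}-2\zeta$. Since $|X|^2=(1-2\zeta)w^2+2\beta wY+Y^2$, (\ref{Y2}) gives
$$
\|X\|^2\le\|w\|^2\big(1+2\mean q_I+o(\delta)\big).
$$
By (\ref{tight}), $\|\partial_\theta u\|\le C|\beta|+o(1)$. So (\ref{vnorm}) yields $\|v\|^2=1-o(\delta)$. From $\|v\|\le\|X\|\,\|\nabla u\|$ we conclude that
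\begin{equation}\label{loss}
\|\nabla u\|^2\ge\lambda(h,p)-2\Lambda\mean q_I-o(\delta).
\end{equation}

\emph{Step 4: the gain due to the diameter.} Since $A\in\overline K$, all points of $K$ satisfy
$$
(1-2\zeta)x^2+2\beta xy+y^2\le1 .
$$
For $y\in I$ this implies
\begin{equation}\label{cut}
1-x\ge q(y)-C\delta^2 .
\end{equation}
Indeed, (\ref{cut}) is trivial if $1-x\ge\delta$, and otherwise it follows by expanding at $x=1$.

Fix a small $\kappa>0$. On $(1-\kappa,1)$ replace $f$ and $g$ by their supporting lines at $1-\kappa$. We obtain a convex set $\wh K\supset K$ with a concave profile $\wh h\ge h$. Far enough along the sequence, $\wh K$ contains all points with $1-\kappa<x<1$ and $|y|<(1-2\kappa)\frac\eps2$. Those among them which violate (\ref{cut}) lie outside $K$. Therefore
$$
\frac1\eps\int_0^1(\wh h-h)\,dx\ge\mean{q_+}_I-2\kappa\delta-o(\delta).
$$
We insert this into (\ref{gain1}), use $\lambda(\wh h,p)\ge\Lambda_d$, and combine the result with (\ref{loss}):
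\begin{align*}
\|\nabla u\|^2-\Lambda_d&\ge\Lambda\big((2+\gamma)\mean{q_+}_I-2\mean q_I-6\kappa\delta\big)-o(\delta)\\
&\ge\Lambda\big(\gamma\mean{|q|}_I-6\kappa\delta\big)-o(\delta).
\end{align*}
All norms on quadratic polynomials are equivalent, so after rescaling $I$ we get $\mean{|q|}_I\ge c\delta$. The number $\gamma$ does not depend on $\kappa$. Choosing $\kappa$ small, we obtain $\|\nabla u\|^2\ge\Lambda_d+c\eps^2$, which contradicts (\ref{contra}).
\end{proof}

\subsection{One direction}
Let $\Omega\subset\Rd$, $d\ge d_1$, be strictly convex with $\diam\Omega=1$. Fix a unit vector $\theta$. Let $\Omega_\theta$ be the projection of $\overline\Omega$ onto $\theta^\perp$, and let $\tau$ be the normalized Lebesgue measure on it. Over each point of $\Omega_\theta$ lies a chord of $\overline\Omega$. Its length $h$ is a continuous concave function on $\Omega_\theta$, with mean value
$$
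\bar h_\theta=\int h\,d\tau=|\Omega|/|\Omega_\theta| .
$$
Let $G_u$ be the half-sum of the values of $u$ at the ends of the chord, and put
\begin{equation}\label{sigma}
\sigma_\theta(u)=\int G_u\,d\tau=\frac{\bar h_\theta}{2|\Omega|}\int_{\partial\Omega}u\,|{\bf n}\cdot\theta|\,ds .
\end{equation}
We denote by $C_\theta$ the least constant in $\|u-\sigma_\theta(u)\|_{2,\Omega}\le C_\theta\|\nabla u\|_{2,\Omega}$.

\begin{Lemma}\label{dir}
$C_\theta\le\Lambda_d^{-1/2}-c\,\bar h_\theta^2+C\,\bar h_\theta^4$, where $c$ and $C$ are absolute constants.
\end{Lemma}

\begin{proof}
Consider a decomposition $\tau=\int\tau_\alpha\,d\alpha$ from Proposition \ref{loc}(b). The part of $\Omega$ over a segment is a slice, and the part over a point is a chord. We use the notation of slices for both. With $\bar h_\alpha=\int h\,d\tau_\alpha$,
\begin{equation}\label{disint}
\sigma_\theta(u)=\int\sigma_\alpha(u)\,d\alpha,\qquad \mean u_\Omega=\int\av u_\alpha\,dm(\alpha),\qquad dm=\frac{\bar h_\alpha}{\bar h_\theta}\,d\alpha .
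\end{equation}
By (\ref{flux}) and (\ref{X1}), $|\sigma_\alpha(u)-\av u_\alpha|\le\frac52\av{|\nabla u|}_\alpha$. This inequality and Lemma \ref{slice} also hold for chords, where they are elementary if $\eps_1$ is small.

First take $G=h-\bar h_\theta$. Then $dm=d\alpha$, and we obtain
\begin{equation}\label{L1}
|\sigma_\theta(u)-\mean u_\Omega|\le\tfrac52\mean{|\nabla u|}_\Omega
\end{equation}
for smooth $u$, and hence for $u\in H^1(\Omega)$. Together with (\ref{PW}) this gives $C_\theta\le3$. It therefore suffices to prove that
\begin{equation}\label{goal}
\lambda:=C_\theta^{-2}\ge\Lambda_d+c\,\bar h_\theta^2
\end{equation}
whenever $\bar h_\theta$ is below an absolute constant. By (\ref{order}) we may assume that $\lambda\le\lambda_*:=\frac12(\lambda(x,1)+\pi^2)<\pi^2$.

Let $u$ be extremal for $C_\theta$, with $\sigma_\theta(u)=0$ and $\mean{u^2}_\Omega=1$. Then
$$
\mean{\nabla u\cdot\nabla\varphi}_\Omega=\lambda\mean{u\,(\varphi-\sigma_\theta(\varphi))}_\Omega,\qquad \varphi\in H^1(\Omega).
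$$
Fix $s\in(0,\frac12)$ such that $b_s:=\frac{1+2s}{(1+s)^2}>\lambda_*/\pi^2$. For $M>0$ take
$$
\varphi=u\min\{|u|,M\}^{2s},\qquad \psi=u\min\{|u|,M\}^{s}.
$$
Then $u\varphi=\psi^2$, $\nabla u\cdot\nabla\varphi\ge b_s|\nabla\psi|^2$ and $|\mean\psi_\Omega|\le1$. By (\ref{L1}) and H\"older's inequality, $|\sigma_\theta(\varphi)|\le C$. Applying (\ref{PW}) to $\psi$, we get
$$
b_s\pi^2\big(\mean{\psi^2}_\Omega-1\big)\le\lambda_*\mean{\psi^2}_\Omega+C .
$$
Letting $M\to\infty$, we find that
\begin{equation}\label{high}
\mean{|u|^{2+2s}}_\Omega\le C .
\end{equation}

Smooth functions are dense in $H^1\cap L^{2+2s}$. So it is enough to bound $\mean{|\nabla u|^2}_\Omega$ from below for $u\in C^1(\overline\Omega)$ satisfying $\sigma_\theta(u)=0$, $\mean{u^2}_\Omega=1$ and (\ref{high}). We decompose $\tau$ with $G=G_u$, so that $\sigma_\alpha(u)=0$. Put $U_\alpha=\av{u^2}_\alpha$. Then
$$
\int U_\alpha\,dm=1,\qquad \int U_\alpha^{1+s}\,dm\le C .
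$$
By (\ref{disint}), Jensen's inequality and (\ref{mom}), for all $r>0$ and $j\ge1$,
$$
m\{\bar h_\alpha<r\bar h_\theta\}\le r,\qquad m\{\bar h_\alpha>\eps_1\}\le\frac{\int h^{j+1}d\tau}{\eps_1^j\,\bar h_\theta}\le C(j)\,\bar h_\theta^{\,j}.
$$
We fix $r$ small and $j$ large. By H\"older's inequality, the integral of $U_\alpha$ over the first set is at most $\frac12$, and over the second set at most $C\bar h_\theta^3$. We discard the second set and apply Lemma \ref{slice} on its complement:
$$
\mean{|\nabla u|^2}_\Omega\ge\Lambda_d(1-C\bar h_\theta^3)+\eps_1r^2\bar h_\theta^2\big(\tfrac12-C\bar h_\theta^3\big).
$$
This proves (\ref{goal}).
\end{proof}

\subsection{Averaging over directions}

\begin{proof}[Proof of part 2 of Theorem \ref{main}]
For a fixed $w\in C^1(\Rd)$, the integrals in (\ref{C1}) depend continuously on the convex body in the Hausdorff metric. So does the right-hand side of (\ref{mainineq}). We may therefore assume that $\Omega$ is strictly convex and $\diam\Omega=1$.

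Let $d\theta$ be the uniform probability measure on the unit sphere. Integrating (\ref{sigma}), we obtain Cauchy's formula in the form
$$
\mean w_{\partial\Omega}=H\int\sigma_\theta(w)\,\frac{d\theta}{\bar h_\theta},\qquad \frac1H:=\int\frac{d\theta}{\bar h_\theta}=\frac{|\partial\Omega|}{2|\Omega|}\int|\theta_1|\,d\theta\le\frac{|\partial\Omega|}{2\sqrt d\,|\Omega|}.
$$
By the triangle inequality and Lemma \ref{dir},
\begin{equation}\label{avg}
C_1(\Omega,\partial\Omega)\le H\int C_\theta\,\frac{d\theta}{\bar h_\theta}\le\Lambda_d^{-1/2}-H\int\big(c\,\bar h_\theta-C\,\bar h_\theta^3\big)\,d\theta .
\end{equation}

By (\ref{sigma}) with $u=1$, the function $1/\bar h_\theta$ is the restriction to the sphere of a norm $|\cdot|_*$. Let $Z$ be a standard Gaussian vector in $\Rd$, $\xi$ a unit vector, and $B$ a convex set with $B=-B$. By Pr\'ekopa's theorem, the conditional probability of $Z\in B$ given $Z\cdot\xi=s$ is even and log-concave in $s$. So it is nonincreasing in $|s|$, and
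$$
{\bf E}\,{\bf 1}_B(Z)(Z\cdot\xi)^2\le{\bf E}\,{\bf 1}_B(Z).
$$
The function $1/|z|_*$ is a superposition of such indicators, so it satisfies the same inequality. In polar coordinates, since ${\bf E}|Z|=(d-1){\bf E}|Z|^{-1}$, this reads
\begin{equation}\label{gauss}
\int\bar h_\theta\,(\theta\cdot\xi)^2\,d\theta\le\frac1{d-1}\int\bar h_\theta\,d\theta .
\end{equation}
Place the origin in $\Omega$. Integration along chords gives
$$
\mean{(\theta\cdot x)^2}_\Omega\ge\frac{\int h^3\,d\tau}{12\,\bar h_\theta}\ge\frac{\bar h_\theta^2}{12}.
$$
As $|x|\le1$ in $\Omega$, (\ref{gauss}) implies $\int\bar h_\theta^3\,d\theta\le\frac{12}{d-1}\int\bar h_\theta\,d\theta$. Also $\int\bar h_\theta\,d\theta\ge H$ by Jensen's inequality. Hence for large $d$ the right-hand side of (\ref{avg}) is at most $\Lambda_d^{-1/2}-\frac c2H^2$, and (\ref{mainineq}) follows.
\end{proof}

\subsection{An explicit bound in all dimensions}
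Here we use the following result on centroids. By \cite{MRTY}, the distance between the centroids of a convex body and of its boundary is at most $D_d$ times the width of the body in the direction joining them. The number $D_d$ is the sharp constant in the problem on centroids of projections studied in \cite{MTY}, where it is bounded by a number approximately equal to $0.2016$. Hence
\begin{equation}\label{centr}
|\mean x_{\partial\Omega}-\mean x_\Omega|\le0.21\diam\Omega .
\end{equation}

\begin{Theorem}\label{expl}
For every $d\ge2$ we have $c_d<0.48$.
\end{Theorem}

\begin{proof}
We adapt an argument which B.~Klartag \cite{Kl} used for the spectral gap of log-concave measures. We may assume that $\Omega$ is smooth and $\diam\Omega=1$. Let $u$ solve (\ref{E1}) with $\lambda=C_1^{-2}$ and $\mean{u^2}_\Omega=1$. Reilly's formula \cite{Re} states that
$$
\int_\Omega\big((\Delta u)^2-|\nabla^2u|^2\big)dx=\int_{\partial\Omega}\big({\rm tr}\,{\rm II}\,(\partial_{\bf n}u)^2+2\,\partial_{\bf n}u\,\Delta'u+{\rm II}(\nabla'u,\nabla'u)\big)ds,
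$$
where ${\rm II}\ge0$ is the second fundamental form and primes denote tangential operators. Since $\partial_{\bf n}u$ is constant, the middle term integrates to zero. Thus $\mean{|\nabla^2u|^2}_\Omega\le\lambda^2$. Applying (\ref{PW}) to the derivatives of $u$, we get
$$
\lambda=\mean{|\nabla u|^2}_\Omega\le\lambda^2/\pi^2+|\mean{\nabla u}_\Omega|^2 .
$$
For a unit vector $\xi$, (\ref{E1}) gives $\xi\cdot\mean{\nabla u}_\Omega=\lambda\mean{u\,\xi\cdot(x-\mean x_{\partial\Omega})}_\Omega$. The distribution of $\xi\cdot x$ is log-concave on an interval of length at most $1$, so its variance is at most $\frac1{12}$. (By Proposition \ref{loc}(a), it suffices to check this for densities proportional to $e^{-kx}$ on $(0,1)$, whose variance is $k^{-2}-(2\sinh\frac k2)^{-2}$.) Using (\ref{centr}), we arrive at
$$
\lambda^{-1}\le\pi^{-2}+\tfrac1{12}+0.21^2<0.48^2 .\qedhere
$$
\end{proof}

\section{Exact constants for the isosceles right triangle}

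In this section $\Omega=\{0<x_2<x_1<L\}$ and $\Gamma=\partial\Omega$. In the proofs we take $L=1$.

\begin{Theorem}
The exact constant in (\ref{C1}) equals $L/\pi$.
\end{Theorem}

\begin{proof}
Extend $w$ to the unit square by even reflection. Write $w=\sum w_{jk}\,e_j(x_1)e_k(x_2)$, where $e_0=1$ and $e_j(x)=\sqrt2\cos\pi jx$ for $j\ge1$. The mean of $w$ over the two legs is $w_{00}+2^{-1/2}\sum_{j\ge1}(w_{2j,0}+w_{0,2j})$. Its mean over the hypotenuse is $\sum_{j\ge0}w_{jj}$. So the condition $\mean w_\Gamma=0$ reads
$$
-w_{00}=(\sqrt2-1)\sum_{j\ge1}(w_{2j,0}+w_{0,2j}+w_{jj}).
$$
We have
$$
(\sqrt2-1)^2\sum_{j\ge1}\Big(\frac2{4j^2-1}+\frac1{2j^2-1}\Big)\le(\sqrt2-1)^2\Big(1+\frac{\pi^2}6\Big)<1 .
$$
Hence the Cauchy inequality gives $w_{00}^2\le\sum_{(j,k)\ne(0,0)}(j^2+k^2-1)w_{jk}^2$. This is (\ref{C1}) with the constant $1/\pi$. Equality holds for $w=\cos\pi x_1+\cos\pi x_2$.
\end{proof}

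For $0<s<1$ define the increasing functions
$$
A(s)=\ln\frac{1+s}{1-s}+\frac12\ln\frac{1+\sqrt2s+s^2}{1-\sqrt2s+s^2},\qquad
B(s)=2\arctan s+\arctan\frac{\sqrt2s}{1-s^2}.
$$

\begin{Theorem}
The exact constant in (\ref{C2}) equals $\big(\frac{L}{s_0A(s_0)}\big)^{1/2}\approx1.1695\sqrt L$, where $s_0\approx0.45927$ is the unique root of the equation $A(s)+B(s)=\pi$ in $(0,1)$.
\end{Theorem}

\begin{proof}
Put $a=A(s_0)$ and $\lambda=as_0$. Since $A(\frac12)+B(\frac12)>\pi$, we have $\lambda<\frac12A(\frac12)<0.88$. We construct an eigenfunction by the Bethe ansatz for reflection groups (see \cite{Ga,EOS}). Let
\begin{gather*}
U=\sinh(ax_1)\sin(ax_2)-\sin(ax_1)\sinh(ax_2),\\
u=(\partial_1-\lambda)(\partial_2-\lambda)(\partial_1-\partial_2-\sqrt2\lambda)(\partial_1+\partial_2-\sqrt2\lambda)\,U .
\end{gather*}
Both functions are harmonic. The function $U$ is odd under the reflections in the lines $x_2=0$ and $x_1=x_2$. The operator taking $U$ to $(\partial_2+\lambda)u$ commutes with the first reflection. The operator taking $U$ to $(\partial_1-\partial_2+\sqrt2\lambda)u$ commutes with the second. Hence $\partial_{\bf n}u=\lambda u$ on these two sides.

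Since $\partial_2^2U=-\partial_1^2U$, we have
$$
(\partial_1-\lambda)u=2(\partial_2-\lambda)Q(\partial_1)U,\qquad Q(z)=(z-\lambda)^2(z^2-\sqrt2\lambda z+\lambda^2).
$$
As $Q(a)\ne0$, the function $u$ does not vanish identically. Further,
$$
\frac{Q(-a)}{Q(a)}=e^{2a},\qquad Q(ia)=a^4(1+is_0)^2(1-s_0^2+i\sqrt2s_0).
$$
The argument of $Q(ia)$ is $B(s_0)=\pi-a$. So $Q(\partial_1)\sinh(ax_1)$ and $Q(\partial_1)\sin(ax_1)$ vanish at $x_1=1$, which gives the boundary condition on the third side. Thus $\lambda$ is an eigenvalue of (\ref{E2}).

It remains to show that it is the least positive one. Let $\Gamma_1$ be the leg $x_1=1$ and $\Gamma_2$ the hypotenuse. By \cite[Theorems 3.2 and 3.6]{NR}, $C_2(\Omega,\Gamma_2)^2=1/\sqrt2$ and $C_2(\Omega,\Gamma_1)^2=(z\tanh z)^{-1}<0.44$, where $z\approx2.365$ solves $\tan z+\tanh z=0$. Moreover,
$$
\big(\mean w_{\Gamma_1}-\mean w_{\Gamma_2}\big)^2=\Big(\int_\Omega\partial_1w\,dx\Big)^2\le\frac12\|\nabla w\|^2_{2,\Omega}.
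$$
Splitting the variance over $\Gamma_1\cup\Gamma_2$, we obtain
$$
C_2(\Omega,\Gamma_1\cup\Gamma_2)^2\le0.44+\frac1{\sqrt2}+\frac12\cdot\frac{|\Gamma_1||\Gamma_2|}{|\Gamma_1|+|\Gamma_2|}<1.45 .
$$

The altitude to the hypotenuse divides $\Omega$ into two similar triangles with legs $1/\sqrt2$. Each of them meets $\Gamma$ along its own hypotenuse and one leg. If $w$ has zero mean on both halves of $\Gamma$, then
$$
\|\nabla w\|_{2,\Omega}^2\ge\frac{\sqrt2}{1.45}\,\|w\|^2_{2,\Gamma}\ge0.97\,\|w\|_{2,\Gamma}^2 .
$$
These functions form a subspace of codimension $2$. So (\ref{E2}) has at most two eigenvalues below $0.97$, and they are $0$ and $\lambda$.
\end{proof}

\section{An application of the estimates}

Let a domain $\Omega\subset\Rd$ be divided into finitely many convex cells $\Omega_i$ of diameter at most $D$. For $w\in H^1(\Omega)$, let $\Pi w$ be the function equal to $\mean w_{\partial\Omega_i}$ in $\Omega_i$. It depends only on the values of $w$ on the skeleton of the mesh. Summing the estimate of Theorem \ref{expl} over the cells, we get
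$$
\|w-\Pi w\|_{2,\Omega}\le0.48\,D\,\|\nabla w\|_{2,\Omega}.
$$
No condition is needed on the angles of the cells or on the number and size of their faces. By Theorem \ref{main}, the factor $0.48$ cannot be replaced by $1/\pi$ in any dimension $d\ge2$, and for $d\ge d_0$ the best factor is $\Lambda_d^{-1/2}$.

\end{document}
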